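\documentclass[12pt,leqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title{The Tate-Shafarevich groups of tori of given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a torus of dimension $n$ over a global field, let $p$ be a prime and put
$s=\lfloor n/(p-1)\rfloor$. When $p(p-1)>n$, we find all possible $p$-primary parts of the
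Tate-Shafarevich group of $T$ and of its defect of weak approximation: they are the groups
$(\Z/p\Z)^j$ with $j\leq (s-1)^2/4$. For the other primes we bound their orders, and the bound is
asymptotically sharp as $p$ and $s$ grow. For every $p$, an element of order $p$ can occur if and
only if $n\geq 3(p-1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a torus of dimension $n$ over a global field $k$, and let $v$ run over the places of $k$. Set
\[
\sha(T)=\ker\Big(H^1(k,T)\to\prod_v H^1(k_v,T)\Big),\qquad
A(T)=\Big(\prod_v T(k_v)\Big)\Big/\,\overline{T(k)}.
\]
The first group classifies the $T$-torsors with points everywhere locally, and the second measures
the failure of weak approximation. Both are finite. We ask which groups can occur when $n$ is given.

The question has been studied one dimension at a time. Both groups vanish for $n\leq 2$, since $T$
is then rational (Voskresenski\u{\i} \cite{V}). They have order at most $2$ for $n=3$
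(Kunyavski\u{\i} \cite{K}). For $n=4,5$ they embed in $(\Z/2\Z)^2$, by a computer classification of
Hoshi, Kanai and Yamasaki \cite{HKY}. Elements of odd order appear in larger dimensions, for
instance for multinorm-one tori \cite{BLP}, \cite{L}.

We treat all dimensions, one prime at a time. Let $p$ be a prime and $s=\lfloor n/(p-1)\rfloor$.
If $p(p-1)>n$, we show that over any given $k$ the possible $p$-primary parts of $\sha(T)$, and
also those of $A(T)$, are exactly the groups
\begin{equation}\label{list}
(\Z/p\Z)^j,\qquad 0\leq j\leq \lfloor (s-1)^2/4\rfloor
\end{equation}
(Theorem \ref{main}). Without any condition on $p$, we prove the bound of Minkowski type
\begin{equation}\label{bound}
v_p\big(|\sha(T)|\cdot|A(T)|\big)\leq \lfloor (s-1)^2/4\rfloor+s\,v_p(s!).
\end{equation}
For $p(p-1)\leq n$ we do not obtain the exact list of groups. We do show that the right side of
(\ref{bound}) is asymptotically sharp when $p$ and $s$ tend to infinity (Theorem \ref{asymptotic}).

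For every prime $p$, it follows that $p$-torsion first appears in dimension $3(p-1)$
(Theorem \ref{threshold}). For $p\geq5$, the tori of this dimension with $p$-torsion all come from
three cyclic subfields of a bicyclic field (Theorem \ref{extremal}). The same threshold, for odd
$p$, was found by Illengo \cite{I} in a different problem, the local-global divisibility of points
of $T$ by $p$. Over number fields our bounds extend to connected linear groups of rank $n$.

Roughly, an elementary abelian Galois group acting on the characters of $T$ is a linear code of
length at most $s$, and the upper bound comes from putting this code in systematic form. It is
attained by a lattice built from two Reed-Solomon codes. The obstruction group of this lattice is
a space of matrices modulo Hankel matrices, and bicyclic decomposition groups decide how it is
divided between $\sha(T)$ and $A(T)$.

After fixing notation in Section 2, we describe the two groups by cocycles in Section 3. Section 4
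constructs the abelian extensions that we need. The upper bounds are proved in Section 5 and the
lattices are built in Section 6. Section 7 contains the main theorems, and Section 8 some examples.

\section{Notation and definitions}

Throughout, $p$ is a prime and $v_p$ is the $p$-adic valuation. For an integer $s\geq 0$ we set
\[
f(s)=\lfloor (s-1)^2/4\rfloor .
\]
This function is nondecreasing, and it vanishes exactly for $s\leq2$. For a finite abelian group
$B$, we write $B\{p\}$ for its $p$-primary part and $B^\vee$ for its dual. The absolute Galois
group of a field $F$ is denoted by $\Gamma_F$.

Let $G$ be a finite group. A \emph{$G$-lattice} is a $G$-module that is free of finite rank over
$\Z$. For any $G$-module $X$, set
\[
\sha^i_\omega(G,X)=\ker\Big(H^i(G,X)\to\prod_{g\in G}H^i(\langle g\rangle,X)\Big).
\]
A cocycle $c:G\to X$ is \emph{locally trivial} if $c(g)\in(g-1)X$ for all $g\in G$. Thus
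$\sha^1_\omega(G,X)$ is the group of locally trivial cocycles modulo coboundaries.

\section{Preliminaries on algebraic tori}

\subsection{Description by cocycles}
Let $T$ be a $k$-torus split by a finite Galois extension $K/k$ with group $G$, and let $M$ be its
character lattice. Let $\sha^2(K/k,M)$ be the group of classes in $H^2(G,M)$ that vanish on all
decomposition groups. By Chebotarev's theorem it lies in $\sha^2_\omega(G,M)$. We use the following
theorem of Tate and Voskresenski\u{\i} (see \cite{V} \S11, \cite{CTS77} \S8 and \cite{San} \S8).

\begin{theo}\label{TV}
There are isomorphisms
\[
\sha(T)^\vee\simeq\sha^2(K/k,M),\qquad A(T)^\vee\simeq\sha^2_\omega(G,M)/\sha^2(K/k,M).
\]
\end{theo}

If $Y$ is a smooth compactification of $T$, then
$\sha^2_\omega(G,M)\simeq H^1(k,\mathrm{Pic}\,\overline Y)$ (\cite{CTS87} Prop.~9.5). So the bounds
of Section 5 also apply to this birational invariant.

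To a $G$-lattice $M$ we always attach
\[
V=M\otimes\Q,\qquad M_p=M\otimes\Z_p,\qquad X=M\otimes\Q_p/\Z_p=(V\otimes\Q_p)/M_p .
\]
Since $V$ is uniquely divisible, we have $H^2(H,M)\{p\}\simeq H^1(H,X)$ for every subgroup
$H\subseteq G$, compatibly with restriction. In particular
\begin{equation}\label{shift}
\sha^2_\omega(G,M)\{p\}\simeq\sha^1_\omega(G,X).
\end{equation}

\subsection{Subspaces and fixed points}
For a subspace $W\subseteq V$, let $X_W$ be the image of $W\otimes\Q_p$ in $X$. Then
$X_{W+W'}=X_W+X_{W'}$ and $(g-1)X_W=X_{(g-1)W}$. If $W$ is $G$-stable, then $X_W$ and $X/X_W$ are
the modules attached to the lattices $M\cap W$ and $M/(M\cap W)$.

\begin{lemma}\label{anisotropic}
Let $W\subseteq V$ be a subspace containing $(g-1)V$ for all $g\in G$. Then
$\sha^1_\omega(G,X_W)=\sha^1_\omega(G,X)$.
\end{lemma}

\begin{proof}
The subspace $W$ is $G$-stable and $V=W+V^G$. Hence $X=X_W+X_{V^G}$, and $G$ acts trivially on
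$X_{V^G}$. So $X$ and $X_W$ have the same coboundaries, and $(g-1)X=(g-1)X_W$ for all $g$. The last
equality shows that they have the same locally trivial cocycles.
\end{proof}

Taking $W=\sum_g(g-1)V$, we may therefore assume $V^G=0$ when bounding $\sha^1_\omega(G,X)$. This
keeps a faithful action faithful. It amounts to dividing $T$ by its maximal split subtorus.

\begin{lemma}\label{central}
Let $z\in G$ be a central element of order $p$ with $V^z=0$. Then $\dim V=s(p-1)$ for an integer
$s$, and
\[
X^z\simeq(\Z/p\Z)^s,\qquad H^1(G,X)\simeq H^1(G/\langle z\rangle,X^z).
\]
\end{lemma}

\begin{proof}
The characteristic polynomial of $z$ is a power $\Phi_p^s$ of the cyclotomic polynomial. So $z-1$
is surjective on $X$, with kernel of order $\Phi_p(1)^s=p^s$. The operator $\Phi_p(z)=0$ acts on
$X^z$ as multiplication by $p$. Finally $H^1(\langle z\rangle,X)=0$ because $z-1$ is surjective,
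and the inflation-restriction sequence gives the last claim.
\end{proof}

\begin{lemma}\label{fixed}
If $G$ is a $p$-group and $V^G=0$, then $|X^G|\leq p^{\dim V/(p-1)}$.
\end{lemma}

\begin{proof}
Taking invariants is left exact, so we may assume that $V$ is irreducible and nontrivial. We may
also assume that $G$ acts faithfully. A central element $z$ of order $p$ then satisfies $V^z=0$,
and we apply Lemma \ref{central} to $X^G\subseteq X^z$.
\end{proof}

\section{Preliminaries on abelian extensions}

We need extensions in which all the noncyclic decomposition groups are prescribed. The
construction follows the classical method of Scholz.

\begin{lemma}\label{fields}
Let $G=\F_p^r$, and let $H_1,\dots,H_m$ be subgroups of order $p^2$, where $m\geq0$. Then $k$ has a
Galois extension with group $G$ whose noncyclic decomposition groups are exactly $H_1,\dots,H_m$.
\end{lemma}

\begin{proof}
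We first choose a finite set $S$ of finite places, and homomorphisms $\phi_v:\Gamma_{k_v}\to G$ for
$v\in S$. For each $i$ take two new places, and at both of them a surjection $\phi_v$ onto $H_i$.
If $\mathrm{char}\,k=p$, any places will do. Otherwise we take places prime to $p$ whose
completions contain $\mu_{p^2}$. Then $H^1(k_v,\F_p)$ is a plane on which the cup product is
alternating and nondegenerate. Add $r$ more places, with $\phi_v$ unramified, whose Frobenius
elements are sent to a basis of $G$.

Suppose that $\mathrm{char}\,k\neq p$ and $\mu_p\subseteq k$, and identify $\mu_p$ with $\F_p$.
Each of the two places attached to $H_i$ gives a nonzero alternating form
$(\chi,\chi')\mapsto\inv_v(\chi\phi_v\cup\chi'\phi_v)$ on $\Hom(H_i,\F_p)$. Composing one of the two
maps $\phi_v$ with an automorphism of $H_i$, we make these forms opposite. The unramified $\phi_v$
contribute zero, so
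\begin{equation}\label{reciprocity}
\sum_{v\in S}\inv_v(\chi\phi_v\cup\chi'\phi_v)=0\qquad\text{for all }\chi,\chi'\in\Hom(G,\F_p).
\end{equation}

We now construct characters $\psi_1,\dots,\psi_r:\Gamma_k\to\F_p$ in turn. Let $L$ be the field cut
out by $\psi_1,\dots,\psi_{l-1}$. Let $S'$ be the union of $S$, the places ramified in $L$ and, for
a number field, the places dividing $p\infty$. Let $\Sigma$ be the set of places outside $S'$ that
split completely in $L$. We claim that there is a character $\psi_l$ such that
\begin{enumerate}
\item at $v\in S$ it restricts to the $l$-th coordinate of $\phi_v$;
\item at $v\in S'\setminus S$ it restricts to zero;
\item it is unramified outside $S'\cup\Sigma$.
\end{enumerate}

\noindent\textbf{Case 1.} $\mathrm{char}\,k=p$. Conditions (1) and (2) prescribe Artin-Schreier
classes $a_v\in k_v$ for $v\in S'$. Pick $w\in\Sigma$. By strong approximation there is $a\in k$
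that is close to each $a_v$ and integral outside $S'\cup\{w\}$. Its Artin-Schreier character has
the required properties.

\noindent\textbf{Case 2.} $\mathrm{char}\,k\neq p$. Conditions (1) and (2) prescribe a character
$\theta$ of $\prod_{v\in S'}k_v^\times/k_v^{\times p}$. For a finite set $\Sigma_0\subseteq\Sigma$,
consider the map of finite $\F_p$-vector spaces
\[
\prod_{v\in S'}k_v^\times/k_v^{\times p}\longrightarrow
\mathbb A_k^\times\Big/\Big(k^\times\,\mathbb A_k^{\times p}
\prod_{v\notin S'\cup\Sigma_0}\mathcal O_v^\times\Big).
\]
By class field theory it is enough to show that $\theta$ vanishes on the kernel for some $\Sigma_0$.
Every element of the kernel comes from a class $c\in k^\times/k^{\times p}$ that has valuation
divisible by $p$ outside $S'$ and is a $p$-th power at the places of $\Sigma_0$. These classes form
a finite group. Choose $\Sigma_0$ so that this group is as small as possible. Then each such $c$ is
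a $p$-th power at every place of $\Sigma$. By Chebotarev's theorem, its $p$-th roots lie in the
abelian extension $L(\mu_p)$ of $k$.

If $\mu_p\not\subseteq k$, this forces $c\in k^{\times p}$, since otherwise $k(\sqrt[p]{c})/k$ would
not be normal. If $\mu_p\subseteq k$, the Kummer character of $c$ is a linear combination of
$\psi_1,\dots,\psi_{l-1}$, and $\theta(c)=0$ by (\ref{reciprocity}). The claim follows.

Let $v\notin S$. Then $\psi_l$ vanishes at $v$, or $\psi_1,\dots,\psi_{l-1}$ all vanish at $v$, or
$\psi_1,\dots,\psi_l$ are all unramified at $v$. By induction on $l$, the image of $\Gamma_{k_v}$
under $(\psi_1,\dots,\psi_l)$ is cyclic. At $v\in S$ the map $(\psi_1,\dots,\psi_r)$ restricts to
$\phi_v$. It is therefore surjective and defines the desired extension.
\end{proof}

\section{Upper bounds}

\subsection{Elementary abelian groups}
Let $G\simeq(\Z/p\Z)^r$, with $r\geq1$, act faithfully on $M$, and assume $V^G=0$. Write
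$V=V_1\oplus\dots\oplus V_s$ with $V_i$ irreducible. Then $V_i\simeq\Q(\zeta)$, where $\zeta$ is a
primitive $p$-th root of unity, and $g$ acts on $V_i$ by $\zeta^{\chi_i(g)}$ for a nonzero character
$\chi_i:G\to\F_p$. The $\chi_i$ span $\Hom(G,\F_p)$, and we number them so that
$\chi_1,\dots,\chi_r$ is a basis. Set $X_i=X_{V_i}$ and $X'=X_{r+1}+\dots+X_s$.

\begin{prop}\label{elementary}
The group $\sha^1_\omega(G,X)$ is contained in the image of $H^1(G,X')$, and
\[
v_p\big(|\sha^1_\omega(G,X)|\big)\leq(r-1)(s-r)\leq f(s).
\]
\end{prop}

\begin{proof}
Let $g_1,\dots,g_r$ be the basis of $G$ dual to $\chi_1,\dots,\chi_r$. For $i,j\leq r$ with
$i\neq j$, the element $g_i$ acts trivially on $X_j$. Hence
\[
(g_i-1)X\subseteq (g_i-1)X_i+X'.
\]
Let $c$ be a locally trivial cocycle. Choose $x_i\in X_i$ with $c(g_i)\equiv(g_i-1)x_i$ modulo
$X'$, and put $x=x_1+\dots+x_r$. Then $(g_i-1)x=(g_i-1)x_i$. So the cocycle $g\mapsto c(g)-(g-1)x$
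takes values in $X'$ on the generators $g_i$, and hence on all of $G$. This proves the first
assertion.

The module $X'$ has a filtration with $s-r$ quotients, each attached to a lattice of rank $p-1$ on
which $G$ acts through some $\chi_i$. Let $X''$ be such a quotient and pick $z\in G$ with
$\chi_i(z)\neq0$. By Lemma \ref{central},
\begin{equation}\label{oneblock}
H^1(G,X'')\simeq\Hom(G/\langle z\rangle,\Z/p\Z),
\end{equation}
which has order $p^{r-1}$. Therefore $|H^1(G,X')|\leq p^{(r-1)(s-r)}$. The two factors $r-1$ and
$s-r$ have sum $s-1$, so their product is at most $f(s)$.
\end{proof}

\subsection{Arbitrary groups}

\begin{lemma}\label{step}
Let $G$ be a $p$-group, $H$ a subgroup of index $p$, and $M$ a $G$-lattice of rank $n$. Then the
kernel of $\sha^1_\omega(G,X)\to\sha^1_\omega(H,X)$ has order at most $p^{\lfloor n/(p-1)\rfloor}$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{anisotropic} to both $G$ and $H$, with $W=\sum_{g\in G}(g-1)V$, we may assume
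$V^G=0$. The subgroup $H$ is normal, and the kernel lies in $H^1(G/H,X^H)$. Put $X_0=X_{V^H}$. A
generator $\sigma$ of $G/H$ fixes no nonzero vector of $V^H$. So $\sigma-1$ is surjective on $X_0$,
and $H^1(G/H,X_0)=0$. Hence $H^1(G/H,X^H)$ injects into $H^1(G/H,X^H/X_0)$. As $G/H$ is cyclic, the
latter group has order at most
\[
|X^H/X_0|\leq|(X/X_0)^H|.
\]
We conclude by Lemma \ref{fixed}, applied to the action of $H$ on $V/V^H$.
\end{proof}

\begin{prop}\label{upper}
Let $M$ be a lattice of rank $n$, let $G\subseteq\GL(M)$ be a finite group, and set
$s=\lfloor n/(p-1)\rfloor$. Then
\[
v_p\big(|\sha^2_\omega(G,M)|\big)\leq f(s)+s\,v_p(s!).
\]
If $s<p$, then $\sha^2_\omega(G,M)\{p\}\simeq(\Z/p\Z)^j$ with $j\leq f(s)$.
\end{prop}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. By (\ref{shift}) and restriction-corestriction,
$\sha^2_\omega(G,M)\{p\}$ injects into $\sha^1_\omega(P,X)$.

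Every finite $p$-subgroup of $\GL_n(\Q)$ is conjugate to a subgroup of the wreath product
$(\Z/p\Z)\wr S_s$, acting on $\Q(\zeta)^s\oplus\Q^{n-s(p-1)}$ (\cite{Se} Theorems 1 and $1'$). So
there is a chain $P_0\subset P_1\subset\dots\subset P_e=P$, with $P_0$ elementary abelian, each
index equal to $p$, and $e\leq v_p(s!)$. By Lemma \ref{anisotropic} and Proposition
\ref{elementary}, the group $\sha^1_\omega(P_0,X)$ has order at most $p^{f(s)}$. By Lemma
\ref{step}, each step of the chain multiplies the order by at most $p^s$. This proves the
inequality.

Suppose that $s<p$. Then $P=P_0$, and it remains to see that $p$ kills $\sha^1_\omega(P,X)$. We may
assume $P\neq1$ and $V^P=0$. There are fewer than $p$ characters $\chi_i$, so their kernels do not
cover $P$. An element $z$ outside all these kernels satisfies $V^z=0$. By Lemma \ref{central}, $p$
kills $H^1(P,X)$.
\end{proof}

\section{Lattices attached to pairs of codes}

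\subsection{Intersecting pairs}
Let $C$ and $C'$ be subspaces of $\F_p^s$. Put $\pi=\zeta-1$, and write $y\mapsto\bar y$ for the
reduction map $\Z_p[\zeta]\to\Z_p[\zeta]/(\pi)=\F_p$. The group $G=C$ acts faithfully on
$\Z[\zeta]^s$ by $g\cdot(y_i)=(\zeta^{g_i}y_i)$. The action is trivial modulo $\pi$, so it preserves
the lattice
\[
M=M(C,C')=\Big\{y\in\Z[\zeta]^s\ \Big|\ \sum_i\bar y_ih_i=0\text{ for all }h\in C'\Big\},
\]
which has rank $s(p-1)$. The module $X=\Q_p(\zeta)^s/M_p$ contains the trivial $G$-module
\[
\Z_p[\zeta]^s/M_p\simeq\Hom(C',\F_p).
\]
So every bilinear form $\beta:C\times C'\to\F_p$ defines a cocycle $g\mapsto\beta(g,\cdot)$ with
values in $X$. Denote its class by $[\beta]\in H^1(G,X)$.

\begin{lemma}\label{diagonal}
Let $H\subseteq C$ be a subgroup. The class $[\beta]$ vanishes on $H$ if and only if there is
$\lambda\in\F_p^s$ such that
\[
\beta(g,h)=\sum_i\lambda_ig_ih_i\qquad\text{for all }g\in H,\ h\in C'.
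\]
\end{lemma}

\begin{proof}
The class vanishes on $H$ if and only if there is $y\in\Q_p(\zeta)^s$ such that, for all $g\in H$,
the vector $((\zeta^{g_i}-1)y_i)_i$ lies in $\Z_p[\zeta]^s$ and represents $\beta(g,\cdot)$. If
$g_i\neq0$ for some $g\in H$, this requires $y_i\in\pi^{-1}\Z_p[\zeta]$. Otherwise $y_i$ plays no
role and can be taken to be $0$. So we may let $y$ run over $\pi^{-1}\Z_p[\zeta]^s$. Then
$(\zeta^{g_i}-1)y_i$ reduces to $\lambda_ig_i$, where $\lambda_i=\overline{\pi y_i}$ is an
arbitrary element of $\F_p$.
\end{proof}

\begin{defn}
The pair $(C,C')$ is \emph{intersecting} if, for all nonzero $g\in C$ and $h\in C'$, there is an
index $i$ with $g_ih_i\neq0$ (compare \cite{CL}).
\end{defn}

\begin{prop}\label{intersecting}
If $(C,C')$ is intersecting, then every class $[\beta]$ lies in $\sha^1_\omega(G,X)$. These classes
form an $\F_p$-vector space of dimension at least $\dim C\cdot\dim C'-s$.
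\end{prop}

\begin{proof}
Let $g\in C$ be nonzero. The linear forms $h\mapsto g_ih_i$ have no common nonzero zero on $C'$, so
they span $\Hom(C',\F_p)$. By Lemma \ref{diagonal}, $[\beta]$ vanishes on $\langle g\rangle$. By the
same lemma with $H=C$, the kernel of $\beta\mapsto[\beta]$ has dimension at most $s$.
\end{proof}

\subsection{Reed-Solomon codes}
Let $3\leq s\leq p$, and choose distinct $\alpha_1,\dots,\alpha_s\in\F_p$. We identify a polynomial
in $\F_p[x]$ of degree less than $s$ with the vector of its values at the $\alpha_i$. Set
\[
u=\lceil (s-1)/2\rceil,\qquad w=\lfloor (s-1)/2\rfloor,
\]
so that $f(s)=uw$ and $f(s-1)=(u-1)w$. Let $C$ and $C'$ be the spaces of polynomials of degree at
most $u$ and at most $w$. A bilinear form $\beta$ is given by the matrix
$\beta_{a,b}=\beta(x^a,x^b)$, where $0\leq a\leq u$ and $0\leq b\leq w$. It is a \emph{Hankel
matrix} if $\beta_{a,b}$ depends only on $a+b$. The next result rests on the fact that Hankel
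matrices form a transitive space of operators, which is familiar in operator theory \cite{Az}.

\begin{prop}\label{hankel}
Let $M=M(C,C')$ and $G=C$.
\begin{enumerate}
\item The map $\beta\mapsto[\beta]$ identifies $\sha^2_\omega(G,M)$ with the space of all matrices
modulo Hankel matrices. In particular $\sha^2_\omega(G,M)\simeq(\Z/p\Z)^{f(s)}$.
\item Let $1\leq e\leq w$ and $e\leq a\leq u$, and let $H_{a,e}\subseteq G$ be generated by $x^a$
and $x^{a-e}$. Then $[\beta]$ vanishes on $H_{a,e}$ if and only if
\begin{equation}\label{conditions}
\beta_{a,b}=\beta_{a-e,b+e}\qquad\text{for }0\leq b\leq w-e .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
The product of nonzero elements of $C$ and $C'$ has degree at most $s-1$, so it does not vanish at
all the $\alpha_i$. Hence the pair is intersecting.

The form $\sum_i\lambda_ig_ih_i$ has matrix $(m_{a+b})$, where $m_l=\sum_i\lambda_i\alpha_i^l$. The
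Vandermonde matrix is invertible, so $(m_0,\dots,m_{s-1})$ takes every value in $\F_p^s$. By Lemma
\ref{diagonal}, $[\beta]=0$ if and only if $\beta$ is a Hankel matrix. By Proposition
\ref{intersecting}, we obtain a subgroup of $\sha^1_\omega(G,X)$ of dimension $(u+1)(w+1)-s=f(s)$.
It is the whole group by Proposition \ref{elementary}, which applies because $1\in C$ gives
$V^G=0$. As $G$ is a $p$-group, (1) follows from (\ref{shift}).

In the same way, $[\beta]$ vanishes on $H_{a,e}$ if and only if the rows $a$ and $a-e$ of $\beta$
agree with those of some Hankel matrix. This is condition (\ref{conditions}).
\end{proof}

\section{The groups $\sha(T)$ and $A(T)$ in dimension $n$}

In this section $k$ is an arbitrary global field, unless stated otherwise.

\subsection{The possible groups}

\begin{theo}\label{main}
Suppose that $p(p-1)>n$, and set $s=\lfloor n/(p-1)\rfloor$. For a finite abelian $p$-group $B$,
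the following are equivalent:
\begin{enumerate}
\item $B\simeq\sha(T)\{p\}$ for some $k$-torus $T$ of dimension $n$.
\item $B\simeq A(T)\{p\}$ for some $k$-torus $T$ of dimension $n$.
\item $B\simeq(\Z/p\Z)^j$ with $0\leq j\leq\lfloor(s-1)^2/4\rfloor$.
\end{enumerate}
\end{theo}

\begin{proof}
The hypothesis means that $s<p$. Apply Theorem \ref{TV} and Proposition \ref{upper} to the minimal
splitting field of $T$. We see that each of (1) and (2) implies (3).

Conversely, let $j\leq f(s)$. For $j=0$ take a split torus. Suppose that $j>0$. Multiplying $T$ by a
split torus changes neither $\sha(T)$ nor $A(T)$. So we may decrease $n$ and assume that $n=s(p-1)$
and $f(s-1)<j\leq f(s)$. In the notation of \S6.2,
\[
j=(u-1)w+t,\qquad 1\leq t\leq w .
\]
Let $G$ and $M$ be as in Proposition \ref{hankel}. Every Galois extension $K/k$ with group $G$ gives
a $k$-torus $T$ of dimension $n$ with character lattice $M$. By Lemma \ref{fields}, we can
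prescribe the noncyclic decomposition groups of $K/k$ among the $H_{a,e}$. The cyclic ones impose
no condition on $\sha^2_\omega(G,M)$.

For (1), if $t=w$ we prescribe no group. If $t<w$ we prescribe the single group $H_{u,t+1}$, for
which (\ref{conditions}) consists of $w-t$ independent equations. In both cases $\sha^2(K/k,M)$ has
dimension $uw-(w-t)=j$. By Theorem \ref{TV}, $\sha(T)\simeq(\Z/p\Z)^j$.

For (2), we prescribe the groups $H_{a,1}$ for $1\leq a\leq u-1$, together with $H_{u,w+1-t}$. They
give $(u-1)w+t=j$ equations. These are independent, because each one expresses a different entry of
$\beta$ in terms of an entry of an earlier row. So $\sha^2(K/k,M)$ has codimension $j$ in
$\sha^2_\omega(G,M)$, and $A(T)\simeq(\Z/p\Z)^j$.
\end{proof}

\begin{theo}\label{asymptotic}
Let $p$ and $n$ be arbitrary, and set $s=\lfloor n/(p-1)\rfloor$. Then (\ref{bound}) holds for
every $k$-torus $T$ of dimension $n$. If $p\geq5$, the largest value $\mu$ of $v_p(|\sha(T)|)$ on
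these tori satisfies
\[
\Big(\frac12-\frac{\log 2}{\log p}\Big)^2s^2-s\ \leq\ \mu\ \leq\ \Big(\frac14+\frac1{p-1}\Big)s^2 .
\]
In particular $\mu/s^2\to1/4$ whenever $p$ and $s$ both tend to infinity.
\end{theo}

\begin{proof}
Theorem \ref{TV} and Proposition \ref{upper} give (\ref{bound}). The upper bound for $\mu$ follows,
since $v_p(s!)\leq s/(p-1)$.

For the lower bound we use the Gilbert-Varshamov argument. Let $C\subseteq\F_p^s$ be maximal among
the subspaces whose nonzero vectors all have more than $s/2$ nonzero coordinates. By maximality,
every coset of $C$ contains a vector with at most $s/2$ nonzero coordinates. There are at most
$2^sp^{s/2}$ such vectors, so $\dim C\geq(\frac12-\frac{\log2}{\log p})s$. The pair $(C,C)$ is
intersecting. By Lemma \ref{fields}, there is an extension $K/k$ with group $C$ and only cyclic
decomposition groups. Let $T$ be the product of the torus with character lattice $M(C,C)$ and a
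split torus of dimension $n-s(p-1)$. By Proposition \ref{intersecting} and Theorem \ref{TV},
$v_p(|\sha(T)|)\geq(\dim C)^2-s$.
\end{proof}

\subsection{The least dimension}

\begin{theo}\label{threshold}
Let $p$ be any prime. There is a $k$-torus $T$ of dimension $n$ with $\sha(T)\{p\}\neq0$ if and
only if $n\geq3(p-1)$. The same is true for $A(T)$.
\end{theo}

\begin{proof}
Suppose that $n<3(p-1)$. If $p$ is odd, Theorem \ref{main} applies with $s\leq2$. If $p=2$, then
$n\leq2$ and $T$ is rational (\cite{V} \S4.9), so both groups vanish.

Conversely, let $C$ be the plane $g_1+g_2+g_3=0$ in $\F_p^3$. Its nonzero vectors have at least two
nonzero coordinates, so $(C,C)$ is intersecting. The lattice $M=M(C,C)$ has rank $3(p-1)$, and
$\sha^2_\omega(C,M)\simeq\Z/p\Z$ by Propositions \ref{intersecting} and \ref{elementary}. Take an
extension with group $C$. If all its decomposition groups are cyclic, then $\sha(T)\simeq\Z/p\Z$.
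If one of them is $C$, then $A(T)\simeq\Z/p\Z$. Both cases occur by Lemma \ref{fields}, and we can
multiply $T$ by a split torus.
\end{proof}

For an \'etale algebra $L$ over a field $F$, let $T_{L/F}$ be the multinorm-one torus
$N_{L/F}(t)=1$. For a torus $T$, let $T^{\mathrm{an}}$ be its quotient by its maximal split subtorus.

\begin{theo}\label{extremal}
Let $p\geq5$, and let $T$ be a $k$-torus of dimension less than $4(p-1)$ such that $\sha(T)$ or
$A(T)$ has an element of order $p$. Then there are an extension $k'/k$ of degree prime to $p$, and
three distinct subfields $K_1,K_2,K_3$ of degree $p$ in a $(\Z/p\Z)^2$-extension of $k'$, with the
following property. For $L=K_1\times K_2\times K_3$, there is an isogeny of degree prime to $p$
between $(T_{k'})^{\mathrm{an}}$ and $(T_{L/k'})^{\mathrm{an}}$.
\end{theo}

\begin{proof}
Let $G$ be a Sylow $p$-subgroup of the Galois group of the minimal splitting field, and let $k'$ be
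its fixed field. Let $M$ be the character lattice of $(T_{k'})^{\mathrm{an}}$. As in the proof of
Proposition \ref{upper}, $G$ is elementary abelian and $\sha^1_\omega(G,X)\neq0$. We use the
notation of \S5.1. Since $s\leq3$ and $(r-1)(s-r)>0$, we have $s=3$ and $r=2$.

The $\chi_i$ are pairwise independent. Indeed, suppose for instance that $\chi_3$ is a multiple of
$\chi_1$. A locally trivial cocycle then satisfies $c(g_1)=(g_1-1)x_1$ with $x_1\in X_1+X_3$, and
$c(g_2)=(g_2-1)x_2$ with $x_2\in X_2$. It is the coboundary of $x_1+x_2$, which contradicts
$\sha^1_\omega(G,X)\neq0$.

Let $t_i$ generate $X_i^G\simeq\Z/p\Z$. By Proposition \ref{elementary} and (\ref{oneblock}), the
class of the cocycle $\chi_1t_3$ generates $\sha^1_\omega(G,X)$. Its local triviality on
$\ker\chi_3$ gives $t_3\in X_1+X_2$. On the other hand $\chi_1t_1$ is a coboundary, because it is
inflated from $G/\ker\chi_1$ and $H^1(G/\ker\chi_1,X_1)=0$. Hence $t_3\notin X_1$. By symmetry,
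$t_i\notin X_j$ whenever $i\neq j$.

Let $N$ be the kernel of $X_1\oplus X_2\oplus X_3\to X$. It equals
$M_p/\bigoplus_i(M\cap V_i)_p$, and it is nonzero since $t_3\in X_1+X_2$. No nonzero element of $N$
has a zero coordinate. Otherwise some $N\cap(X_i\oplus X_j)$ would contain a nonzero $G$-fixed
element, and this would give $t_i\in X_j$. For $y\in N$ and $g\in\ker\chi_i$, the $i$-th coordinate
of $(g-1)y$ is zero, so $(g-1)y=0$. Thus $N\subseteq\bigoplus_iX_i^G$, and $N$ is a line spanned by
a vector with three nonzero coordinates.

Each $(M\cap V_i)_p$ is free of rank one over $\Z_p[\zeta]$. We can identify it with
$\pi\Z_p[\zeta]$ in such a way that $N$ is spanned by $(1,1,1)$. Then $M_p\simeq\Lambda_p$, where
\[
\Lambda=\{(y_1,y_2,y_3)\in\Z[\zeta]^3\ |\ \bar y_1=\bar y_2=\bar y_3\}.
\]

Let $K_i$ be the fixed field of $\ker\chi_i$. The character lattice of $T_{L/k'}$ is the quotient
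of $\bigoplus_i\Z[G/\ker\chi_i]$ by the triple of norm elements. That of $(T_{L/k'})^{\mathrm{an}}$
consists of the classes of triples with equal augmentations. The maps
$\Z[G/\ker\chi_i]\to\Z[\zeta]$ identify it with $\Lambda$. Finally, approximating an isomorphism
$M_p\simeq\Lambda_p$ by an element of $\Hom_G(M,\Lambda)$ gives the isogeny.
\end{proof}

\subsection{Linear algebraic groups}

\begin{coro}
Let $k$ be a number field. Theorems \ref{main}, \ref{asymptotic} and \ref{threshold} remain true
when tori of dimension $n$ are replaced by connected linear algebraic groups whose maximal tori
have dimension $n$.
\end{coro}

\begin{proof}
Only the upper bounds need a proof. Let $\mathcal G$ be such a group, with smooth compactification
$Y$. There is an exact sequence
\[
0\to A(\mathcal G)\to H^1(k,\mathrm{Pic}\,\overline Y)^\vee\to\sha(\mathcal G)\to0
\]
by \cite{San} Thm.~9.5, together with Chernousov's Hasse principle for $E_8$. The middle group
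depends only on the Galois module $\pi_1(\mathcal G)$ \cite{BK}. To compute it we may therefore
replace $\mathcal G$ by the quasi-split inner form of its reductive quotient. The big cell of this
group is the product of an affine space and a torus of dimension $n$. As
$H^1(k,\mathrm{Pic}\,\overline Y)$ is a stable birational invariant, we are reduced to that torus.
\end{proof}

\section{Examples}

\begin{example}
Let $k=\Q$ and $p=3$, and let $M$ be the lattice of rank $6$ in the proof of Theorem
\ref{threshold}. Let $K$ be the compositum of the cyclic cubic fields of conductors $13$ and $103$.
We have $103\equiv-1\pmod{13}$ and $13^{17}\equiv1\pmod{103}$, so each of the two primes is a cube
modulo the other. Hence all decomposition groups are cyclic, and $\sha(T)\simeq\Z/3\Z$.

Now take the conductors $7$ and $13$. Since $7$ is not a cube modulo $13$, the decomposition group
at $7$ is the whole group, and $A(T)\simeq\Z/3\Z$. Neither group has $3$-torsion in smaller dimension.
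\end{example}

\begin{example}
For $p=7$, Theorem \ref{main} covers all $n\leq41$. The $7$-primary part of $\sha(T)$ is then
elementary, and its largest possible rank is as follows.
\[
\begin{array}{c|ccccc}
n&\leq17&18\text{--}23&24\text{--}29&30\text{--}35&36\text{--}41\\ \hline
\text{rank}&0&1&2&4&6
\end{array}
\]
\end{example}

\begin{example}
Let $3\leq s<p$, and let $L$ be the product of $s$ distinct subfields of degree $p$ in an extension
of $k$ with group $G=(\Z/p\Z)^2$. For the character lattice $M$ of $T_{L/k}$ we have
$\sha^2_\omega(G,M)\simeq(\Z/p\Z)^{s-2}$ (see \cite{BLP} and the last section of \cite{L}). By Lemma
\ref{anisotropic} the same holds for $(T_{L/k})^{\mathrm{an}}$, which has dimension $s(p-1)$. These
tori reach the bound in (\ref{list}) for $s=3$ and $s=4$. For $s\geq5$, the tori of Proposition
\ref{hankel} have strictly larger obstruction groups in the same dimension.
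\end{example}

\end{document}
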